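\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\bh}{\mathbf h}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sol}{Sol}

\title[The JMGT equation on arbitrary manifolds]{Uniqueness up to gauge for the JMGT equation on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Jordan--Moore--Gibson--Thompson equation with a source on a compact Riemannian manifold with boundary. We prove that the Neumann and final-time responses to small perturbations of the initial data determine the metric, the sound speed and the nonlinear coefficient. They determine the two time-dependent damping coefficients and the source up to gauge. No condition is imposed on the geometry or on the observation time. Qiu, Xu, Ye and Zhou treated simple manifolds with known metric and sound speed, and also varied the Dirichlet data. Without final-time data we obtain the same conclusion in the whole region that can influence the measurement. The proof replaces ray transforms by an energy estimate on the front of a progressing wave.
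\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
The Jordan--Moore--Gibson--Thompson (JMGT) equation is a third order model for high intensity ultrasound in a thermally relaxing medium. This paper concerns the recovery of its coefficients and source from measurements on the boundary of a space-time cylinder.

Let $M$ be a compact connected smooth manifold of dimension $n\ge2$ with nonempty boundary. For $T>0$ put $\Q=[0,T]\times M$ and $\Gamma=(0,T)\times\partial M$. We study
\begin{equation}\label{JMGT}
\left\{\begin{aligned}
&u_{ttt}+\alpha u_{tt}-\Delta_gu_t-c^2\Delta_gu+qu_t=\partial_t(\beta u_t^2)+F&&\text{in }\Q,\\
&u=f_0&&\text{on }\Gamma,\\
&(u,u_t,u_{tt})|_{t=0}=\bh_0+\bh&&\text{in }M.
\end{aligned}\right.
\end{equation}
The metric $g$ and the sound speed $c>0$ are smooth and independent of $t$. The damping coefficients $\alpha,q$, the nonlinear coefficient $\beta$ and the source $F$ depend on $(t,x)$. All functions are real.

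We keep the regularity class of Qiu, Xu, Ye and Zhou \cite{QXYZ}. Fix an integer $m>n+1$ and let $E^m=\bigcap_{j=0}^mC^j([0,T];H^{m-j}(M))$. Let $E^m_{0,k}$ be the subspace in which the time derivatives of order at most $k$ vanish on $\{0\}\times\partial M$. The background data $(f_0,\bh_0)$ are fixed throughout. We call a medium $(g,c,\alpha,q,\beta,F)$ \emph{admissible} if
\[
\alpha,q,F\in E^m_{0,m-2},\qquad \beta\in E^{m+1}_{0,m-1},
\]
the background data satisfy the compatibility conditions \cite[(2.2)]{QXYZ}, and \eqref{JMGT} has a solution $u_0\in E^{m+2}$ for $\bh=0$.

Only the initial data are varied. We take $\bh\in\mathcal C:=C_c^\infty(M^{\rm int})^3$, small in $H^{m+2}\times H^{m+1}\times H^m$, and measure
\[
\mathcal L^\Gamma(\bh)=Nu:=(\partial_\nu u_t+c^2\partial_\nu u)|_\Gamma,\qquad
\mathcal L^T(\bh)=(u,u_t,u_{tt})|_{t=T},
\]
where $\nu$ is the outward unit normal for $g$. The pair $(\mathcal L^\Gamma,\mathcal L^T)$ is a restriction of the all boundary measurement map of \cite{QXYZ}.

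\medskip
\noindent\textbf{Inverse Problem}: Which admissible media have the same pair $(\mathcal L^\Gamma,\mathcal L^T)$, and which have the same map $\mathcal L^\Gamma$?

\subsection{Main results}
We say that two media are \emph{gauge equivalent in} $\cR\subset\Q$ if, in $\cR$,
\begin{equation}\label{gauge}
\begin{gathered}
g_1=g_2=:g,\qquad c_1=c_2=:c,\qquad \beta_1=\beta_2=:\beta,\\
\alpha_2=\alpha_1+2\beta\psi_t,\qquad q_2=q_1+2\partial_t(\beta\psi_t),\\
F_2=F_1+\psi_{ttt}+\alpha_1\psi_{tt}-\Delta_g\psi_t-c^2\Delta_g\psi+q_1\psi_t+\partial_t(\beta\psi_t^2)
\end{gathered}
\end{equation}
for some $\psi\in E^{m+2}$ with $\psi=N\psi=0$ on $\Gamma$ and $\psi=\psi_t=\psi_{tt}=0$ at $t=0$.

\begin{theorem}\label{main}
Let $M$ and $T>0$ be arbitrary. Two admissible media satisfy
\[
\mathcal L_1^\Gamma(\bh)=\mathcal L_2^\Gamma(\bh)\quad\text{and}\quad\mathcal L_1^T(\bh)=\mathcal L_2^T(\bh)\qquad\text{for all small }\bh\in\mathcal C
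\]
if and only if they are gauge equivalent in $\Q$ with $\psi=\psi_t=\psi_{tt}=0$ at $t=T$.
\end{theorem}

Thus conjugate points, trapped geodesics and nonconvex boundaries are allowed. The nonlinearity may vanish anywhere, and the metric is determined exactly, with no diffeomorphism gauge.

Without final-time data, the relevant region is
\[
\Q_*=\{(t,x)\in\Q:\ t+\operatorname{dist}_g(x,\partial M)<T\}.
\]

\begin{theorem}\label{mainN}
Two admissible media satisfy $\mathcal L_1^\Gamma(\bh)=\mathcal L_2^\Gamma(\bh)$ for all small $\bh\in\mathcal C$ if and only if they have the same set $\Q_*$ and are gauge equivalent in $\Q_*$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that the measurements agree as in Theorem \ref{main} or Theorem \ref{mainN}, and let $\cR=\Q$ or $\cR=\Q_*$ accordingly. The following hold in $\cR$.
\begin{enumerate}
\item[(i)] If $F_1=F_2$, the two media coincide.
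\item[(ii)] If $\alpha_1=\alpha_2$ or $q_1=q_2$, both equalities hold. If moreover $\{\beta\ne0\}$ is dense in $\cR$, the two media coincide.
\end{enumerate}
\end{corollary}

We make no claim for fixed initial data, or for Neumann data on a proper part of $\partial M$.

\subsection{Related works and previous literature}
The closest result is \cite[Theorem 1.2]{QXYZ}, where the gauge \eqref{gauge} was found. There $(M,g)$ is simple, $g$ and $c$ are known, the Dirichlet data are varied as well, and final-time data are used. That proof needs the injectivity of the geodesic ray transform, which fails, for instance, on a round sphere with a small cap removed. Earlier, the nonlinear coefficients of the JMGT equation were recovered in \cite{FYY,QXYZ0}. More recently, Fu, Qiu, Zheng and Zhou \cite{FQZZ} proved H\"older stability from the Dirichlet-to-Neumann map. Their coefficients are time-independent, the diffusivity and sound speed are known, and a convex foliation is assumed. Higher order linearization goes back to \cite{KLU}. For gauges in nonlinear inverse source problems, see \cite{KLL,LL}.

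For the wave equation, time-dependent lower order terms have been recovered on simple manifolds \cite{KO}, under injectivity of a ray transform \cite{FIKO}, under curvature bounds \cite{AFO}, and under analyticity in time \cite{Eskin}. We use none of these hypotheses.

The following ideas are taken from earlier work. Krishnan, Rakesh and Senapati \cite{KRS1,KRS2} recover time-dependent coefficients of the Euclidean wave operator by bounding them on the front of a progressing wave and integrating over a time delay. Their method descends from \cite{BK,RS}; see also \cite{FO}. Lemma \ref{front} is a local, low regularity version of it. The recovery of a metric from distances to nearly closest boundary points is as in \cite{KKL}. Section \ref{proofs} follows the linearization scheme of \cite{QXYZ}.

The main step here is Proposition \ref{density}. We apply the front estimate only near a point where two media first differ, with respect to a tilted time function. Every point is joined to the exterior of $M$ by a minimizing geodesic, so no global geometry enters. A change of unknown then separates the two damping coefficients without loss of derivatives.

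Section \ref{well} collects the forward theory. Section \ref{waves} constructs the progressing waves and proves the front estimate. Section \ref{linear} solves the inverse problem for the linearized (MGT) equation, and Section \ref{proofs} proves the results above.

\section{Well-posedness and Green's formula}\label{well}

Write $\kappa=c^2$, $\gamma=\alpha-\kappa$, $\Delta=\Delta_g$ and $\Box=\partial_t^2-\Delta$. The MGT operator on the left of \eqref{JMGT} is
\begin{equation}\label{P}
Pu=(\partial_t+\kappa)\Box u+\gamma u_{tt}+qu_t .
\end{equation}
Let $\Sol(P)$ be the space of solutions of $Pu=0$ with $u|_\Gamma=0$ and initial data in $\mathcal C$. Note that $E^m\subset C^2(\Q)$ and $E^{m+2}\subset C^4(\Q)$.

\begin{lemma}[{\cite[Theorem 1.1, Lemma 2.2, Remark 2.3]{QXYZ}}]\label{forward}
If $\alpha,q\in E^m_{0,m-2}$, then $\Sol(P)\subset E^{m+2}$. For an admissible medium and small $\bh\in\mathcal C$, problem \eqref{JMGT} has a unique solution in $E^{m+2}$, and it depends smoothly on $\bh$.
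\end{lemma}

With $z=u_t+\kappa u$, the equation $Pu=\Phi$ becomes
\begin{equation}\label{system}
u_t=z-\kappa u,\qquad \Box z+[\Delta,\kappa]u+\gamma z_t+(q-\kappa\gamma)(z-\kappa u)=\Phi .
\end{equation}
For $(u,z,z_t)\in\mathbb H:=H_0^1\times H_0^1\times L^2$, this is a bounded perturbation of the Dirichlet wave equation. It is therefore well posed in both time directions, and
\begin{equation}\label{dense}
\{(u,u_t,u_{tt})(t):u\in\Sol(P)\}\ \text{ is dense in }\mathbb H\text{ for each }t\in[0,T].
\end{equation}

For the adjoint equation we use triples $(Y,U,v)$ with $v=U_t=Y+\kappa U$, and put
\begin{equation}\label{adj}
\cP Y:=\Box Y-\partial_t(\gamma v)+qv=\Box Y-\gamma Y_t+pv,\qquad p=q-\gamma_t-\kappa\gamma\in E^{m-1}.
\end{equation}
Then $P^*v=-\partial_t\cP Y$. If $U$ vanishes at $t=0$, respectively for large $t$, then $v$ equals
\[
S^+Y=Y+\kappa\int_0^te^{\kappa(t-s)}Y(s)\,ds,\qquad\text{respectively}\qquad
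S^-Y=Y-\kappa\int_t^\infty e^{\kappa(t-s)}Y(s)\,ds .
\]
In these cases we write $\cP^\pm$ for $\cP$. Again the lower order terms are bounded perturbations. So the Cauchy--Dirichlet problem for \eqref{adj} is well posed in $H^1_0\times L^2$ with sources in $L^1_tL^2$ (\emph{energy solutions}), and in $L^2\times H^{-1}$ with sources in $L^1_tH^{-1}$. The same holds on manifolds without boundary.

A \emph{past set} is a set $\{0\le t<\tau(x)\}$, and a \emph{future set} is a set $\{t>\tau(x)\}$, where $\tau$ is $1$-Lipschitz. For example, $\Q_*$ is a past set. The memory terms integrate along the lines $x=\mathrm{const}$, so the usual local energy estimate gives finite speed of propagation for \eqref{system} and \eqref{adj}. That is, a solution vanishes in a past set if its source and initial data do, and likewise for future sets and final data.

\begin{lemma}\label{green}
Let $u\in C^3(\Q)$ vanish on $\Gamma$. Let $(Y,U,v)$ be a triple with $Y,U\in C_tH^1\cap C^1_tL^2$ and $\cP Y\in L^2(\Q)$. Then
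\begin{equation}\label{Green}
\int_\Q(u_t\,\cP Y-v\,Pu)=\int_\Gamma v\,Nu+\mathcal J(T)-\mathcal J(0),
\end{equation}
where
\[
\mathcal J(t)=\int_M\big(u_t(Y_t-\gamma v)-u_{tt}v-\langle\nabla u,\nabla(\kappa U)\rangle\big)\,dV_g .
\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\int_\Q u_t\,\cP Y=\int_\Q\big(Y\Box u_t+(\gamma u_{tt}+qu_t)v\big)+\int_\Gamma Y\partial_\nu u_t+\Big[\int_Mu_t(Y_t-\gamma v)-u_{tt}Y\Big]_0^T .
\]
The first integrand on the right equals $vPu-\partial_t(\kappa U\Box u)$. Integrate $\kappa U\Delta u$ by parts at $t=0$ and $t=T$, and use $Y\partial_\nu u_t+\partial_t(\kappa U\partial_\nu u)=vNu$.
\end{proof}

\section{Progressing waves}\label{waves}

Embed $(M,g)$ in a closed connected Riemannian manifold $\widetilde M$ of the same dimension, with distance $d$. Extend $\kappa$ smoothly, and extend $\gamma,q$ to functions of class $E^m$ on $[0,\infty)\times\widetilde M$. Fix $y\in\widetilde M\setminus M$ and $(t_0,x_0)\in\Q$, with $x_0$ outside the cut locus of $y$. Put
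\[
\varphi=d(\cdot,y),\qquad \ell=t+\varphi,\qquad L=\partial_t-\langle\nabla\varphi,\nabla\,\cdot\,\rangle,\qquad D=\nabla-(\nabla\varphi)\partial_t .
\]
Near $x_0$ the function $\varphi$ is smooth, and $L\ell=0$, $D\ell=0$. Let $I$ be a bounded open interval containing $\ell(t_0,x_0)$. We call a family of functions $e_\chi$, indexed by $\chi\in C_c^\infty(I)$, \emph{regular with symbol $e^0$} if
\begin{equation}\label{regular}
e_\chi(t,x)=e^0(t,x)\chi(\ell(t,x))+\int\chi(\sigma)e^1(t,x,\sigma)\,d\sigma ,
\end{equation}
where $e^0$ and $e^1$ are bounded continuous functions of $(t,x)$, the latter with values in $L^2(d\sigma)$.

\begin{lemma}\label{wave}
There are a neighborhood $\mathcal O$ of $(t_0,x_0)$, a function $A\in C^2(\overline{\mathcal O})$ without zeros, and $G\in C_c^\infty((0,\infty)\times(\widetilde M\setminus M))$ with the following properties. Let $Y_\chi,Y_\chi^\sharp$ be the energy solutions on $[0,\infty)\times\widetilde M$, vanishing for large $t$, of
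\[
\cP^-Y_\chi=G\chi'(\ell),\qquad \cP^-Y^\sharp_\chi=-G\chi(\ell),
\]
and let $v_\chi=S^-Y_\chi$ and $v_\chi^\sharp=S^-Y_\chi^\sharp$. Then on $\mathcal O$:
\begin{enumerate}
\item[(i)] $2LA=(\Delta\varphi+\gamma)A$;
\item[(ii)] $v$, $Dv$ and $(\Box-\gamma\partial_t)v$ are regular, and $v$ has symbol $A$;
\item[(iii)] $v^\sharp$, $Dv^\sharp$ and $(\Box-\gamma\partial_t)v^\sharp$ are regular with symbol $0$, and $\partial_tv^\sharp$ is regular with symbol $-A$.
\end{enumerate}
\end{lemma}

Both waves solve $\cP Y=0$ in $\Q$. By finite speed of propagation,
\begin{equation}\label{onesided}
\text{both triples }(Y,U,v)\text{ vanish where }\ell>\max\supp\chi .
\end{equation}
The next two subsections prove Lemma \ref{wave}.

\subsection{Construction of the amplitude}
Choose $x^+\notin M\cup\{y\}$ on the minimizing geodesic from $y$ to $x_0$, and put $t^+=t_0+d(x_0,x^+)$. Let $G\ge0$ be positive at $(t^+,x^+)$ and supported in $\{|t-t^+|+d(x,x^+)<\eta\}$, with $\eta$ small. Within the future set $\{t>t_0-\eta+d(x,x_0)\}$, both waves are supported over
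\[
\{x:\ d(x,x_0)+d(x,x^+)\le d(x_0,x^+)+2\eta\}.
\]
As $\eta\to0$ this set shrinks to the segment from $x^+$ to $x_0$. Hence, for small $\eta$, the waves near $(t_0,x_0)$ depend only on the metric and coefficients near that segment.

Near the segment, polar normal coordinates $(r,\vartheta)$ about $y$ form a chart, with $\varphi=r$ and $g=dr^2+g_0(r,\vartheta,d\vartheta)$. Extend the metric in this form to $\R^n$, Euclidean outside a compact set. The segment is still the only minimizing curve between its endpoints, so the same localization holds in $\R^n$. We may therefore work in $\R^n$, with $\varphi=r$ and with $\kappa,\gamma,q$ compactly supported in $x$.

Let $A$ be the solution of $2LA-(\Delta\varphi+\gamma)A=G$ that vanishes for large $t$:
\[
A(t,r,\vartheta)=-\frac12\int_t^\infty\exp\Big(-\frac12\int_t^s(\Delta\varphi+\gamma)(s',r+t-s',\vartheta)\,ds'\Big)G(s,r+t-s,\vartheta)\,ds .
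\]
It is of class $E^m$, has compact support in $[0,\infty)\times\R^n$, and satisfies $A(t_0,x_0)<0$. This gives (i).

Let $\rho=\sigma-t-r$, and let $\delta$ denote the Dirac mass. Then
\[
\cP^-(A\delta(\rho))=-G\delta'(\rho)+\Phi,\qquad \Phi=(\Box A-\gamma A_t)\delta(\rho)+pS^-(A\delta(\rho)).
\]
Let $R(t,x,\sigma)$ solve $\cP^-R=-\Phi$ and vanish for large $t$, and put $Y=A\delta(\rho)+R$. Then $Y$ is compactly supported in $\sigma$, and
\begin{equation}\label{superpose}
Y_\chi=\int\chi(\sigma)Y\,d\sigma,\qquad Y_\chi^\sharp=\int\widetilde\chi(\sigma)Y\,d\sigma,\qquad\text{where }\widetilde\chi(\sigma)=\int_\sigma^\infty\chi .
\end{equation}

\subsection{Estimate of the remainder term}
The vector fields $Z_0=\partial_t+\partial_\sigma$ and $Z=(\partial_r+\partial_\sigma,\partial_\vartheta)$ annihilate $\rho$. The components of $D$ are linear combinations of them.

\begin{lemma}\label{remainder}
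$R$, $ZR$ and $Z_0R$ are bounded continuous functions of $(t,x)$ with values in $L^2(d\sigma)$.
\end{lemma}

\begin{proof}
Put $k=m-2\ge n$. Let $(\xi,\lambda)$ be dual to $(x,\sigma)$, let $e_1$ be the $r$-direction, and let $X^{j,s}$ be the space with norm
\[
\|w\|_{j,s}=\|\langle\xi+\lambda e_1\rangle^j\langle\xi\rangle^s\widehat w\|_{L^2}\simeq\sum_{|\mu|\le j}\|Z^\mu w\|_{L^2_\sigma H^s_x}.
\]
We use four facts, for $0\le j\le k$.

(a) \emph{Multiplication by $f\in H^{k+1}(\R^n)$ is bounded on $X^{j,s}$ for $|s|\le1$. For $s=0$ it suffices that $f\in H^k$.} For fixed $\lambda$, the second assertion is the inclusion $H^k\cdot H^j\subset H^j$ after a translation in $\xi$. The first reduces to it through $\langle\xi\rangle^s\le C\langle\xi-\xi'\rangle\langle\xi'\rangle^s$.

(b) \emph{We have $\|f\delta(\rho)\|_{j,-3/4}\le C\|f\|_{H^j}$.} Indeed, the Fourier transform has modulus $|\widehat f(\xi+\lambda e_1)|$, and $\int\langle\xi-\lambda e_1\rangle^{-3/2}d\lambda$ is bounded in $\xi$.

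(c) \emph{The space $X^{k-1,1/4}$ embeds in $C_b(\R^n;L^2(d\sigma))$.} This follows from Cauchy--Schwarz in $\xi$ and Plancherel in $\sigma$, because
\[
\int\langle\xi+\lambda e_1\rangle^{-2(k-1)}\langle\xi\rangle^{-1/2}d\xi\le2\int\langle\xi\rangle^{-2k+3/2}d\xi<\infty .
\]
The last integral is finite since $k\ge n\ge2$.

(d) \emph{The solution of $\cP^-w=\Psi$ that vanishes for $t\ge t^++1$ satisfies}
\[
\|w(t)\|_{j,1/4}+\|w_t(t)\|_{j,-3/4}\le C\int_t^{t^++1}\|\Psi(s)\|_{j,-3/4}\,ds,
\]
\emph{and is continuous in $t$ in these norms.} For $\Box$ and $j=0$ this is the standard energy estimate in $H^{1/4}\times H^{-3/4}$. The principal part of $\Delta$ is $\partial_r^2+g_0^{il}\partial_{\vartheta_i}\partial_{\vartheta_l}$, and the $\partial_{\vartheta_i}$ are among the $Z$. Hence $[\Delta,Z^\mu]$ is a sum of terms $BZ^{\mu'}$, where $|\mu'|\le|\mu|$ and $B$ is a smooth first order operator in $x$. Gronwall's inequality gives the estimate for $\Box$ and all $j$. By (a), the terms $\gamma\partial_t$ and $pS^-$ are bounded perturbations.

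By (a) and (b), $\Phi\in L^\infty_tX^{k,-3/4}$. So $R\in C_tX^{k,1/4}$ and $R_t\in C_tX^{k,-3/4}$. Since $Z_0$ commutes with $\Box$ and $S^-$, difference quotients give
\[
\cP^-Z_0R=-\partial_t(\Box A-\gamma A_t)\delta(\rho)-pS^-(A_t\delta(\rho))-p_tS^-(A\delta(\rho))+\gamma_tR_t-p_tS^-R .
\]
Here $\gamma_t\in C_tH^{k+1}$ and $p_t\in C_tH^k$. The first three terms lie in $L^\infty_tX^{k-1,-3/4}$ by (b), applied also under the integral in $S^-$. The last two lie there by (a), using $R\in C_tX^{k,0}$ for the last. Thus $Z_0R\in C_tX^{k-1,1/4}$, and (c) finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{wave}]
Identify a regular family with its kernel $e^0\delta(\rho)+e^1$. By Lemma \ref{remainder}, $Y$, $DY$ and $Z_0Y$ are regular. If $e$ is regular and vanishes for large $t$, and $\phi$ is bounded and continuous, then $\int_t^\infty\phi(t,s,x)e(s)\,ds$ is regular with symbol $0$. Hence $v=S^-Y$ is regular with symbol $A$, and $Z_0v=S^-Z_0Y$ is regular.

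If $\phi$ is $C^1$, integration by parts in $s$ shows that $\int_t^\infty\phi\,Y_s\,ds$ is regular. So is $\int_t^\infty\phi\,\nabla Y\,ds$, because $\nabla Y=DY+(\nabla\varphi)Y_t$. Now, near $x_0$,
\[
Dv=DY+\nabla(v-Y)-\kappa v\nabla\varphi,\qquad
\Box v=S^-(\gamma Y_t-pv)-[\Delta,S^-]Y,\qquad Y_t=v_t-\kappa v .
\]
The terms $\nabla(v-Y)$, $[\Delta,S^-]Y$ and $(S^--1)(\gamma Y_t)$ are sums of integrals of the kinds just treated. This proves (ii).

If $e$ is regular and compactly supported in $\sigma$, then
\[
\int\widetilde\chi\,e\,d\sigma=\int\chi(\sigma)\Big(e^0\mathbf 1_{\{\ell<\sigma\}}+\int_{-\infty}^\sigma e^1\Big)d\sigma
\]
is regular with symbol $0$. Also $\partial_tv^\sharp_\chi=\int\widetilde\chi\,Z_0v\,d\sigma-v_\chi$. With \eqref{superpose}, this proves (iii).
\end{proof}

\subsection{An estimate on the wave front}
Let $\Omega\subset\Q$ be a past set, and let $\Omega'\subset\Omega$ be such that $\Omega\setminus\Omega'$ is also a past set. Assume that $\overline{\Omega'}\subset\mathcal O$, that $\ell(\Omega')\subset I$, and that $\Omega'$ lies in a time slab of length $\varepsilon$.

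\begin{lemma}\label{front}
For each $\chi\in C_c^\infty(I)$, let $W_\chi$ be an energy solution with zero Dirichlet data such that, in $\Omega$,
\begin{gather*}
\cP^+W_\chi=f^0\chi(\ell)+\int\chi(\sigma)f^1_\sigma\,d\sigma,\\
W_\chi(0)=0,\qquad\partial_tW_\chi(0)=h^0\chi(\varphi)+\int\chi(\sigma)h^1_\sigma\,d\sigma .
\end{gather*}
Here $f^0,h^0$ are bounded, $f^1,h^1$ are square integrable in all variables, and all four vanish outside $\Omega'$. Suppose that $W_\chi=0$ in $\Omega\cap\{\ell>\max\supp\chi\}$ for every $\chi$. Then:
\begin{enumerate}
\item[(i)] $h^0=0$.
\item[(ii)] For almost every $\sigma\in I$ there is $w_\sigma\in H^1_0(M)$ with
\[
(\Delta\varphi+\gamma-2L)w_\sigma=f^0\quad\text{on }\Omega'\cap\{\ell=\sigma\}.
\]
Moreover $w_\sigma(x)=0$ if $\sigma\le\varphi(x)$ or if $(\sigma-\varphi(x),x)\in\Omega\setminus\Omega'$.
\item[(iii)] If $h^1=0$, then $\|f^0\|_{L^2(\Omega)}\le C\sqrt\varepsilon\,\|f^1\|_{L^2(\Omega\times I)}$, with $C$ independent of $\Omega,\Omega',\varepsilon$.
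\end{enumerate}
\end{lemma}

\begin{proof}
Extend the four data by zero outside $\Omega$. For almost every $\sigma$, let $V_\sigma\in C_tL^2$ solve the Dirichlet problem for $\cP^+$ with zero initial value and with source and initial velocity
\[
f^0\delta(\sigma-\ell)+f^1_\sigma\in L^1_tH^{-1},\qquad h^0\delta(\sigma-\varphi)+h^1_\sigma\in H^{-1}.
\]
Then $W_\chi=\int\chi V_\sigma\,d\sigma$ in $\Omega$. The support hypothesis therefore gives $V_\sigma=0$ in $\Omega\cap\{\ell>\sigma\}$ for almost every $\sigma$.

Let $V'_\sigma$ be the energy solution obtained by dropping the two Dirac terms. These terms vanish in the past set $\{\ell<\sigma\}$, so
\begin{equation}\label{cut}
V_\sigma=\mathbf 1_{\{\ell<\sigma\}}V'_\sigma\quad\text{in }\Omega .
\end{equation}
Extend both solutions by zero to $t<0$, and put $w_\sigma(x)=V'_\sigma(\sigma-\varphi(x),x)$. Since $|\nabla\varphi|=1$ almost everywhere, the energy identity in $\{0<t<\sigma-\varphi\}$ reads
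\[
\int_M|\nabla w_\sigma|^2=\int_{\{\varphi<\sigma\}}|h^1_\sigma|^2+2\int_{\{0<t<\sigma-\varphi\}}\partial_tV'_\sigma\,\Box V'_\sigma .
\]
It holds first for smooth solutions, and then in general by approximating $\Box V_\sigma'$ and $h^1_\sigma$ by test functions. Thus $w_\sigma\in H^1_0(M)$ and
\begin{equation}\label{flux}
\|w_\sigma\|_{H^1}\le C\big(\|h^1_\sigma\|_{L^2}+\|f^1_\sigma\|_{L^1_tL^2}\big)\le C\big(\|h^1_\sigma\|_{L^2}+\sqrt\varepsilon\,\|f^1_\sigma\|_{L^2(\Omega)}\big).
\end{equation}
The vanishing of $w_\sigma$ asserted in (ii) follows from finite speed of propagation.

The same approximation justifies the jump formula
\[
(\Box-\gamma\partial_t)\big(\mathbf 1_{\{\ell<\sigma\}}V'_\sigma\big)=\big((\Delta\varphi+\gamma-2L)w_\sigma\big)\,\delta(\sigma-\ell)+\mathbf 1_{\{\varphi<\sigma\}}h^1_\sigma\,\delta(t)\pmod{L^2}.
\]
On the other hand,
\[
(\Box-\gamma\partial_t)V_\sigma=f^0\delta(\sigma-\ell)+h^0\delta(\sigma-\varphi)\delta(t)+h^1_\sigma\,\delta(t)\pmod{L^2}.
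\]
By \eqref{cut}, the singular parts of these two measures agree in $\Omega$, away from $\partial M$. Their restrictions to $\{\ell=\sigma,\ t=0\}$ give (i), and their restrictions to $\{\ell=\sigma,\ t>0\}$ give (ii). For (iii), combine (ii) with \eqref{flux}, square, and integrate in $\sigma$.
\end{proof}

\section{Unique recovery of the coefficients in the MGT equation}\label{linear}

\begin{theorem}\label{lin}
For $j=1,2$, let $P_j$ be the operator \eqref{P} with coefficients $g_j,c_j$ and $\alpha_j,q_j\in E^m_{0,m-2}$. Suppose that any $u_1\in\Sol(P_1)$ and $u_2\in\Sol(P_2)$ with equal initial data have equal Neumann data. Then the two sets $\Q_*$ coincide, and $(g_1,c_1,\alpha_1,q_1)=(g_2,c_2,\alpha_2,q_2)$ in $\Q_*$. If their final data are also equal, the coefficients agree in $\Q$.
\end{theorem}

We refer to the two cases as $\cR=\Q_*$ and $\cR=\Q$.

We need one geometric remark. Let $z_0$ be a boundary point nearest to $x_0\in M$, and let $y_\eta=\exp_{z_0}(\eta\nu)$ for small $\eta>0$. Since $d(y_\eta,M)=\eta$, we have
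\begin{equation}\label{barrier}
d(x,y_\eta)\ge d(x,\partial M)+\eta\quad\text{for }x\in M,\quad\text{with equality at }x_0 .
\end{equation}
So the normal geodesic from $x_0$ still minimizes a little beyond $z_0$. In particular, neither $z_0$ nor $y_\eta$ lies in the cut locus of $x_0$ when $\eta$ is small.

\subsection{The damping coefficients}

\begin{proposition}\label{density}
Let $P_1,P_2$ have the same $g$ and $c$, and let $a\in C^2(\Q)$, $b\in C(\Q)$. Suppose that for every $u\in\Sol(P_1)$ there is $w\in C^3(\Q)$ with zero initial, Dirichlet and Neumann data such that
\[
P_2w=au_{tt}+bu_t\quad\text{in }\cR .
\]
If $\cR=\Q$, suppose also that $w$ has zero final data. Then $a=b=0$ in $\cR$.
\end{proposition}

\begin{proof}
Suppose that $K=\supp a\cup\supp b$ meets $\cR$.

\smallskip
\noindent\textbf{Step 1: a first point of $K$.}
Take $\theta\in(\frac12,1)$, and let $(t_0,x_0)$ minimize $t+\theta d(x,\partial M)$ on $K$. If $\cR=\Q_*$, take $\theta$ so close to $1$ that $(t_0,x_0)\in\Q_*$. Put $y_0=y_\eta$ and $\varphi=\varphi_0=d(\cdot,y_0)$. By \eqref{barrier},
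\begin{equation}\label{bottom}
a=b=0\quad\text{where}\quad t+\theta\varphi(x)<\mu:=t_0+\theta\varphi(x_0).
\end{equation}
As $y$ varies near $y_0$, the vectors $\nabla_xd(x_0,y)$ cover an open subset of the unit sphere. Since $n\ge2$, this subset lies in no affine hyperplane. So we can choose $y_1,\dots,y_n$ near $y_0$ such that, with $\varphi_i=d(\cdot,y_i)$,
\begin{equation}\label{frame}
\nabla\varphi_i-\nabla\varphi,\quad 1\le i\le n,\quad\text{form a frame near }x_0 .
\end{equation}

Apply Lemma \ref{wave} to $P_2$ with each phase $\ell_i=t+\varphi_i$, $0\le i\le n$, using a common $\mathcal O$ and $I$. Write $A_i,D_i$ for the corresponding objects, and omit the index $0$. If $\cR=\Q_*$, take $\eta$ small and the $y_i$ close enough to $y_0$ that we can choose $I\subset(-\infty,T)$. On $\Q$, all the waves are then supported in $\Q_*$.

For small $\varepsilon>0$ define
\begin{gather*}
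\Omega=\{(t,x)\in[0,T)\times M:\ t+\theta\varphi(x)+(1-\theta)d(x,x_0)<\mu+\varepsilon\},\\
\Omega'=\Omega\cap\{t+\theta\varphi\ge\mu\}.
\end{gather*}
Both $\Omega$ and $\Omega\setminus\Omega'$ are past sets, and $\Omega'$ lies within distance $C\varepsilon$ of $(t_0,x_0)$. Thus Lemma \ref{front} is available for each phase. All constants below are independent of $\varepsilon$.

\smallskip
\noindent\textbf{Step 2: a support property.}
Let $v$ be one of the waves $v_\chi,v_\chi^\sharp$ with phase $\ell_i$. Formula \eqref{Green}, applied to $P_2$, $w$ and $v$, gives
\begin{equation}\label{orth}
\int_\Q(au_{tt}+bu_t)v=0\qquad\text{for all }u\in\Sol(P_1).
\end{equation}
Let $W$ be the energy solution of
\begin{equation}\label{W}
\cP_1^+W=bv-\partial_t(av)\ \text{ in }\Q,\qquad W|_\Gamma=0,\qquad W(0)=0,\qquad W_t(0)=-(av)(0),
\end{equation}
and let $(W,U,V)$ be its triple, so that $V=S^+W$. Apply \eqref{Green} to $P_1$, $u$ and $W$, and use \eqref{orth}. The terms at $t=0$ cancel, and we obtain
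\[
\int_M\big(u_t(W_t+av-\gamma_1V)-u_{tt}V-\langle\nabla u,\nabla(\kappa U)\rangle\big)\Big|_{t=T}=0 .
\]
By \eqref{dense}, it follows that $V=U=W=0$ and $W_t=-av$ at $t=T$. Now solve the system for $(W,U)$ backward from $t=T$. By \eqref{onesided} and finite speed of propagation,
\begin{equation}\label{Wsupp}
W=0\quad\text{where }\ell_i>\max\supp\chi .
\end{equation}

\smallskip
\noindent\textbf{Step 3: a transport equation.}
Follow an integral curve of $L$ backward from a point of $\Q$ near $(t_0,x_0)$. It stays in $M$, because $\nabla\varphi$ points inward if $x_0\in\partial M$. Along it $t+\theta\varphi$ decreases at rate $1-\theta$, so it soon reaches $\{t=0\}$ or $\{t+\theta\varphi<\mu\}$. By \eqref{bottom}, there is therefore a $C^2$ function $\omega$ near $(t_0,x_0)$ in $\Q$ with
\begin{equation}\label{omega}
2L\omega+(\gamma_2-\gamma_1)\omega+a=0,\qquad\omega=0\ \text{ on }\{t=0\}\cup\{t+\theta\varphi\le\mu\}.
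\end{equation}

We claim that $\omega=0$ on $\Gamma$ near $(t_0,x_0)$. Take $v=v_\chi^\sharp$ with phase $\ell$ in \eqref{W}. The source is regular with symbol $aA$. By \eqref{Wsupp} and Lemma \ref{front}(ii), there are $w_\sigma\in H^1_0(M)$ with
\[
(\Delta\varphi+\gamma_1-2L)w_\sigma=aA\quad\text{on }\Omega'\cap\{\ell=\sigma\}.
\]
By \eqref{omega} and Lemma \ref{wave}(i), $\omega A$ solves the same equation. Both functions vanish where the backward integral curves of $L$ leave $\Omega'$. Hence $w_\sigma=\omega A$ on $\Omega'\cap\{\ell=\sigma\}$ for almost every $\sigma$. As $w_\sigma$ has zero boundary values and $A\neq0$, the claim follows.

Multiply $\omega$ by a fixed cutoff equal to $1$ near $(t_0,x_0)$. Then $\omega\in C^2(\Q)$ vanishes on $\Gamma$, and \eqref{omega} holds throughout $\Omega$ for small $\varepsilon$.

From a point of $\Omega'$, move at fixed time along $-\nabla\varphi$. The path stays in $\Omega$ because $\theta>\frac12$. Within distance $\varepsilon/\theta$ it reaches $\partial M$ or $\{t+\theta\varphi=\mu\}$, where $\omega=0$. Poincar\'e's inequality on these paths gives
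\begin{equation}\label{poincare}
\|\omega\|_{L^2(\Omega)}\le C\varepsilon\|\nabla\omega\|_{L^2(\Omega)} .
\end{equation}

\smallskip
\noindent\textbf{Step 4: a change of unknown.}
Let $v$ again be any of the waves of Step 2. Put
\[
\widetilde W=W-\omega v,\qquad\widetilde b=b-a_t-\Box\omega+\gamma_1\omega_t .
\]
We have $\Box(\omega v)=v\Box\omega+2(L\omega)v_t-2\langle\nabla\omega,Dv\rangle+\omega\Box v$. Together with \eqref{W} and \eqref{omega}, this gives in $\Omega$
\begin{equation}\label{normal}
\cP_1^+\widetilde W=\widetilde b\,v+2\langle\nabla\omega,Dv\rangle-\omega(\Box-\gamma_2\partial_t)v-p_1S^+(\omega v).
\end{equation}
The function $\widetilde W$ vanishes on $\Gamma$ and satisfies \eqref{Wsupp}. Since $2\omega_t=-a$ at $t=0$, its initial data in $\Omega$ are
\[
\widetilde W(0)=0,\qquad \widetilde W_t(0)=-\tfrac12(av)(0).
\]

Put $\mathcal N=\|\widetilde b\|_{L^2(\Omega)}+\|\nabla\omega\|_{L^2(\Omega)}$. We use \eqref{normal} for two kinds of waves.
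\begin{itemize}
\item If $v=v_\chi$ with phase $\ell$, Lemma \ref{wave}(ii) shows that the right side of \eqref{normal} has the form required in Lemma \ref{front}, with
\[
f^0=A\widetilde b+O(|\nabla\omega|+|\omega|).
\]
\item If $v=v_\chi^\sharp$ with phase $\ell_i$, $i\ge1$, then $Dv=D_iv+(\nabla\varphi_i-\nabla\varphi)v_t$. By Lemma \ref{wave}(iii), the right side has the required form for the phase $\ell_i$, with
\[
f^0=-2A_i\langle\nabla\omega,\nabla\varphi_i-\nabla\varphi\rangle .
\]
\end{itemize}
In both cases
\begin{equation}\label{tail}
\|f^1\|_{L^2(\Omega\times I)}\le C\mathcal N .
\end{equation}
For the local terms, this follows from \eqref{poincare} and the pointwise bound on $e^1$ in \eqref{regular}. The integral in $S^+(\omega v)$ involves $\omega$ only in the past set $\Omega$. After the substitution $\sigma=s+\varphi$ in its symbol part, it contributes only to $f^1$, with norm at most $C\|\omega\|_{L^2(\Omega)}$.

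\smallskip
\noindent\textbf{Step 5: absorption.}
For the first kind of wave $h^0=-\frac12aA$. So Lemma \ref{front}(i) gives $a=0$ on $\Omega\cap\{t=0\}$. Hence $\widetilde W$ has zero initial data in $\Omega$ for all the waves, and Lemma \ref{front}(iii) applies.

By \eqref{frame} and \eqref{tail}, the waves of the second kind give
\[
\|\nabla\omega\|_{L^2(\Omega)}\le C\sqrt\varepsilon\,\mathcal N .
\]
The first kind gives
\[
\|\widetilde b\|_{L^2(\Omega)}\le C\|\nabla\omega\|_{L^2(\Omega)}+C\sqrt\varepsilon\,\mathcal N .
\]
Thus $\mathcal N\le C\sqrt\varepsilon\,\mathcal N$, and $\mathcal N=0$ for small $\varepsilon$. Then $\omega=0$ in $\Omega$ by \eqref{poincare}, so $a=0$ by \eqref{omega}, and $b=\widetilde b=0$. By continuity, $a$ and $b$ vanish in a neighborhood of $(t_0,x_0)$ in $\Q$. This contradicts $(t_0,x_0)\in K$.
\end{proof}

\subsection{The metric and the sound speed}
Assume the hypotheses of Theorem \ref{lin}. Extend both metrics to $\widetilde M$, and let $d_1,d_2$ be their distances.

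\begin{lemma}\label{metric}
The two sets $\Q_*$ coincide, and $g_1=g_2$ in $\cR$.
\end{lemma}

\begin{proof}
Let $x\in M$ and $y\in\widetilde M\setminus M^{\rm int}$. If final data are not given, assume $d_2(x,y)<T$. We claim that there is $(t',x')\in\Q$ with
\begin{equation}\label{step}
d_1(x,x')\le t'\le d_2(x,y)-d_2(x',y),\qquad\text{and}\qquad x'\in\partial M\ \text{ or }\ t'=T .
\end{equation}
By compactness, it suffices to treat $y\notin M$ and interior points $x$ outside the $g_2$-cut locus of $y$. Apply Lemma \ref{wave} to $P_2$ at $(0,x)$. Let $0\le\chi\le1$ equal $1$ near $d_2(x,y)$ and be supported within $\eta$ of this value. For small $\eta$, \eqref{regular} gives $v_\chi(0,x)\ne0$.

We can therefore choose initial data $(0,0,h)$, supported within $d_1$-distance $\eta$ of $x$, such that $\mathcal J(0)\ne0$ in \eqref{Green} for $u_2$ and $v_\chi$. By \eqref{onesided}, the support of the measured data of $u_2$ meets $\{t+d_2(\cdot,y)\le d_2(x,y)+\eta\}$. These are also the data of $u_1$, which vanishes where $d_1(x,\cdot)>t+\eta$. Letting $\eta\to0$ proves the claim.

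Take $y=z\in\partial M$. If $x'\notin\partial M$, then $d_2(\cdot,z)$ has decreased by at least $T$, and we apply \eqref{step} again at $x'$. This cannot occur when $d_2(x,z)<T$. After finitely many steps we find $z'\in\partial M$ with
\begin{equation}\label{chain}
d_1(x,z')+d_2(z',z)\le d_2(x,z).
\end{equation}
Choosing $z$ nearest to $x$ gives $d_1(x,\partial M)\le d_2(x,\partial M)$. By symmetry, these two distances agree wherever one of them is less than $T$, and everywhere if $\cR=\Q$. In particular the sets $\Q_*$ coincide.

Now let $x_0$ be an interior point with $(0,x_0)\in\cR$, and let $z_0$ be a $g_2$-nearest boundary point. For $(x,z)\in M\times\partial M$ near $(x_0,z_0)$, \eqref{chain} gives
\[
d_2(z',z)\le d_2(x,z)-d_2(x,\partial M).
\]
The right side vanishes at $(x_0,z_0)$. Hence $z_0$ is also $g_1$-nearest to $x_0$, and $z'\to z_0$ as $(x,z)\to(x_0,z_0)$.

By the remark after \eqref{barrier}, both $d_j$ are smooth near $(x_0,z_0)$. The differential of $d_1(x_0,\cdot)|_{\partial M}$ vanishes at $z_0$. So, near $(x_0,z_0)$,
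\[
d_1(x,z)\le d_1(x,z')+d_2(z',z)\le d_2(x,z).
\]
By symmetry $d_1(x,z)=d_2(x,z)$ there. The differentials of these functions in $x$ at $x_0$ are unit covectors for both metrics. As $z$ varies they cover an open subset of the unit cosphere, because the geodesic from $x_0$ to $z_0$ is transversal to $\partial M$ and $z_0$ is not a cut point. Hence $g_1(x_0)=g_2(x_0)$.
\end{proof}

\begin{lemma}\label{speed}
We have $c_1=c_2$ in $\cR$.
\end{lemma}

\begin{proof}
\textbf{Case $\cR=\Q$.}
Let $u\in\Sol(P)$ have initial data $(h,0,0)$. By \eqref{system}, $u_t$ and $u_{tt}$ are $O(\|h\|_{H^1})$ in $C_tL^2$. Regard $Pu=0$ as an ordinary differential equation for $\Box u$. Integrating it gives
\[
\|\Delta u(T)-e^{-\kappa T}\Delta h\|_{L^2}\le C\|h\|_{H^1}.
\]
By elliptic regularity, $\|u(T)-e^{-\kappa T}h\|_{H^2}\le C\|h\|_{H^1}$. Since $u_1(T)=u_2(T)$, we obtain
\[
\|(e^{-\kappa_1T}-e^{-\kappa_2T})h\|_{H^2}\le C\|h\|_{H^1}\qquad\text{for all }h\in C_c^\infty(M^{\rm int}).
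\]
Rapidly oscillating $h$ show that $\kappa_1=\kappa_2$.

\smallskip
\noindent\textbf{Case $\cR=\Q_*$.}
Let $x_0$ be an interior point with $d(x_0,\partial M)<T$. Apply Lemma \ref{wave} to $P_2$ at $(0,x_0)$, with $y=y_\eta$ and $I\subset(-\infty,T)$. Let $B\Subset M^{\rm int}$ be a ball about $x_0$ with $\{0\}\times B\subset\mathcal O$, and let $h\in C_c^\infty(B)$.

We first show that the solution $u\in\Sol(P)$ with initial data $(h,-\kappa h,0)$ satisfies
\begin{equation}\label{silent}
\|Nu\|_{L^2(\Gamma)}\le C\|h\|_{L^2}.
\end{equation}
Here $Nu=\partial_\nu z$, $z(0)=0$, $z_t(0)=-\kappa^2h$ and $u=e^{-\kappa t}h+\int_0^te^{-\kappa(t-s)}z\,ds$. Thus \eqref{system} is a closed equation for $z$. Its source is $-[\Delta,\kappa](e^{-\kappa t}h)$ plus a term that is $O(\|h\|_{L^2})$ in $L^2(\Q)$.

Let $\zeta(t)\in H^1_0(M)$ solve $\Delta\zeta=[\Delta,\kappa](e^{-\kappa t}h)$. Then $\zeta$ and its time derivatives are $O(\|h\|_{L^2})$ in $H^1$. So is $\partial_\nu\zeta$ in $L^2(\Gamma)$, since $\zeta$ is harmonic outside $B$. The function $z-\zeta$ has an $L^2$ source and finite energy data of size $O(\|h\|_{L^2})$. For the Dirichlet wave equation, these norms control the normal derivative in $L^2(\Gamma)$ \cite{LLT}. This proves \eqref{silent}.

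The two operators have the same linear map from initial data to Neumann data. Apply \eqref{silent} to each and subtract. This shows that \eqref{silent} also holds for the solution $u_2$ with initial data $(0,(\kappa_1-\kappa_2)h,0)$. Use \eqref{Green} with this $u_2$ and $v^\sharp_\chi$, noting that $Y_t-\gamma v=v_t-\alpha v$. Since $h$ is arbitrary,
\[
\big\|(\kappa_1-\kappa_2)(\partial_tv_\chi^\sharp-\alpha_2v^\sharp_\chi)(0)\big\|_{L^2(B)}\le C\|v_\chi^\sharp\|_{L^2(\Gamma)}.
\]
Let $\|\chi\|_{L^2}=1$ and let $\supp\chi$ shrink to $\varphi(x_0)$, so that $\chi\to0$ weakly. The right side tends to $0$, because $\chi\mapsto v^\sharp_\chi$ is bounded from $L^2(I)$ to $H^1(\Q)$ and the trace map is compact. On the left, the integral term in \eqref{regular} tends to $0$ by dominated convergence. Hence $\|(\kappa_1-\kappa_2)A\chi(\varphi)\|_{L^2(B)}\to0$. By the coarea formula this forces $\kappa_1(x_0)=\kappa_2(x_0)$.
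\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
By Lemmas \ref{metric} and \ref{speed}, $g_1=g_2$ and $c_1=c_2$ in $\cR$. If $u_j\in\Sol(P_j)$ have equal initial data, then $w=u_1-u_2$ satisfies
\[
P_2w=(\alpha_2-\alpha_1)\partial_t^2u_1+(q_2-q_1)\partial_tu_1\quad\text{in }\cR .
\]
This equation is unchanged if we replace $(g_2,c_2)$ by $(g_1,c_1)$ in $P_2$. Proposition \ref{density} now gives $\alpha_1=\alpha_2$ and $q_1=q_2$ in $\cR$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mainN}}\label{proofs}

The first linearization reduces the problem to Theorem \ref{lin}. The second linearization reduces the recovery of $\beta$ to Proposition \ref{density}. We take $\cR=\Q$ for Theorem \ref{main} and $\cR=\Q_*$ for Theorem \ref{mainN}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainN}]
Suppose that the measurements agree. Let $u_j$ solve \eqref{JMGT} for the $j$th medium, with perturbation $\epsilon\bh+\epsilon'\bh'$, where $\bh,\bh'\in\mathcal C$. By Lemma \ref{forward} we may set
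\[
\dot u_j=\partial_\epsilon u_j,\qquad\dot u_j'=\partial_{\epsilon'}u_j,\qquad w_j=\partial_\epsilon\partial_{\epsilon'}u_j\qquad\text{at }\epsilon=\epsilon'=0 .
\]
Let $u_{0,j}$ be the background solutions. Let $P_j$ be the MGT operator with coefficients $g_j$, $c_j$ and
\[
\widetilde\alpha_j=\alpha_j-2\beta_j\partial_tu_{0,j},\qquad\widetilde q_j=q_j-2\partial_t(\beta_j\partial_tu_{0,j}),
\]
which belong to $E^m_{0,m-2}$. Then $\dot u_j\in\Sol(P_j)$ has initial data $\bh$, and $\dot u_1,\dot u_2$ have the same measured data. By Theorem \ref{lin}, the sets $\Q_*$ coincide and
\begin{equation}\label{tilde}
g_1=g_2,\qquad c_1=c_2,\qquad\widetilde\alpha_1=\widetilde\alpha_2,\qquad\widetilde q_1=\widetilde q_2\qquad\text{in }\cR .
\end{equation}
By finite speed of propagation, $\dot u_1=\dot u_2$ and $\dot u_1'=\dot u_2'$ in $\cR$.

Next, $P_jw_j=2\partial_t(\beta_j\,\partial_t\dot u_j'\,\partial_t\dot u_j)$. So $w=w_2-w_1$ has zero initial, Dirichlet and measured data, and
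\[
P_1w=a\,\partial_t^2\dot u_1+a_t\,\partial_t\dot u_1\quad\text{in }\cR,\qquad a=2(\beta_2-\beta_1)\partial_t\dot u_1'\in C^2(\Q).
\]
Fix $\bh'$ and let $\bh$ vary. Proposition \ref{density}, with both operators equal to $P_1$, gives $a=0$ in $\cR$. By \eqref{dense}, there is no nonempty open set on which $\partial_t\dot u_1'$ vanishes for every $\bh'$. Hence $\beta_1=\beta_2$ in $\cR$.

Put $\psi=u_{0,2}-u_{0,1}$. The measurements at $\bh=0$ give the required conditions on $\psi$, and \eqref{tilde} gives the second line of \eqref{gauge}. Let $\mathcal F_j(u)$ be the left side minus the right side of the differential equation in \eqref{JMGT}. Under the first two lines of \eqref{gauge}, expanding gives, for every $u$,
\begin{equation}\label{shift}
\begin{split}
\mathcal F_2(u+\psi)-\mathcal F_1(u)={}&\psi_{ttt}+\alpha_1\psi_{tt}-\Delta\psi_t-c^2\Delta\psi+q_1\psi_t\\
&+\partial_t(\beta\psi_t^2)+F_1-F_2\qquad\text{in }\cR .
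\end{split}
\end{equation}
Taking $u=u_{0,1}$ proves the third line of \eqref{gauge}.

Conversely, suppose that \eqref{gauge} holds, and let $u_1,u_2$ be solutions with the same data. By \eqref{shift}, $u_1+\psi$ and $u_2$ solve the same equation in $\cR$, with the same initial and Dirichlet data. Their difference solves a homogeneous MGT equation with bounded coefficients, so it vanishes in $\cR$. The conditions on $\psi$ then show that the measurements agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
\textbf{Case (i).} By \eqref{gauge}, $\psi$ solves a JMGT equation in $\cR$ with zero source and zero data. The uniqueness argument just used gives $\psi=0$ in $\cR$.

\textbf{Case (ii).} Since $\psi_t(0)=0$, each of the two equalities is equivalent to $\beta\psi_t=0$ in $\cR$. If $\{\beta\ne0\}$ is dense, then $\psi_t=0$, and so $\psi=0$ in $\cR$.
\end{proof}

\end{document}
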